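\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Boundary orbits in Baker domains]{On the escape of boundary orbits in Baker domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be an invariant Baker domain of a transcendental entire function $f$, with Green's function $G_U$. We prove that almost every point of $\partial U$, with respect to harmonic measure, escapes to infinity if and only if $\sum_{n\ge1}G_U(w,f^n(w))<\infty$, $w\in U$. For simply connected Baker domains of positive hyperbolic step, of entire or meromorphic functions, we also show that almost every boundary orbit escapes at the rate of the interior orbits, up to a logarithmic factor.
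\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a transcendental entire or meromorphic function, with iterates $f^n$. A component $U$ of the Fatou set with $f(U)\subset U$ is called an (invariant) \textit{Baker domain} if $f^n\to\infty$ in $U$. When $f$ is entire, $U$ is simply connected \cite{Baker}. A point $\zeta$ is \textit{escaping} if $f^n(\zeta)$ is defined for all $n$ and tends to $\infty$. The words ``almost every'' will always refer to harmonic measure on $\partial U$.

Every point of $U$ escapes, but the boundary need not follow. Rippon and Stallard \cite{RS1} proved that almost every boundary point of an escaping \textit{wandering} domain is escaping, and asked whether the boundary of a Baker domain must contain an escaping point. Typical boundary points can behave in either way: they escape in univalent Baker domains \cite{RS2}, whereas they have dense orbits in the Baker domains of $z+e^{-z}$ \cite{BFJK}. This raises the problem of deciding for which Baker domains almost every boundary point escapes.

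In the unit disk $\D$ the answer is classical. A Riemann mapping conjugates $f|_U$ to an inner function $g$ of $\D$. By the work of Aaronson \cite{Aa1,Aa2} and of Doering and Ma\~n\'e \cite{DM}, almost every boundary orbit of $g$ converges to the Denjoy--Wolff point when
\begin{equation}\label{eq:ADM}
\sum_{n\ge1}\bigl(1-|g^n(0)|\bigr)<\infty,
\end{equation}
and otherwise the boundary map of $g$ is conservative and ergodic. The second alternative passes easily to $\partial U$. The first one does not, since the Riemann mapping may send a sequence converging to the Denjoy--Wolff point to a bounded sequence. Almost everywhere escape has been established under each of the following additional hypotheses:
\begin{enumerate}
\item[(i)] $f$ is entire and univalent in $U$ (Rippon and Stallard \cite{RS2});
\item[(ii)] $U$ is hyperbolic or simply parabolic, and $f|_U$ has finite degree or, more generally, $g$ is holomorphic near its Denjoy--Wolff point (Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{BFJK});
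\item[(iii)] the interior orbits escape fast, namely $\sum_n|f^n(w)|^{-1/2}<\infty$ (see \cite{RS1,BFJK,BEFRS}).
\end{enumerate}
For further recent work on these boundaries, see \cite{Jove,JP}. As far as we know, the general case has remained open, even for hyperbolic and simply parabolic Baker domains of infinite degree.

The objective of this article is to solve the problem for all Baker domains of entire functions: condition \eqref{eq:ADM} alone decides. For meromorphic functions we remove the hypotheses on the degree and on $g$ from (ii), and we find the rate of escape.

Our method has a parallel in an idea of Betsakos, Cruz-Zamorano and Zarvalis \cite{BCZ}. For semigroups in $\D$, they control the distance to the Denjoy--Wolff point by the harmonic measure of the \textit{tail} of an orbit, and they estimate this measure in a conformal image of the disk with Beurling's projection theorem. We attach to the tail of a discrete orbit its Green potential, which plays the role of that harmonic measure, and we estimate it in the same way. The Riesz mass of this potential counts the returns of boundary orbits to a bounded set. When the hyperbolic step is zero a second, topological argument is needed, and it is there that we use that $f$ is entire.

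\section{Statement of Main Results}

Let $U\subsetneq\C$ be a simply connected domain. We denote its hyperbolic distance (of curvature $-1$) by $d_U$ and its Green's function by $G_U$. We write $B(r)=\{w\in\C:|w|\le r\}$, and $\omega(w,E)$ for the harmonic measure of $E\cap\partial U$ in $U$ at $w$. Given a holomorphic map $f:U\to U$ without fixed points, set
$$s(w)=d_U(w,f(w)),\qquad w\in U.$$
By the Schwarz--Pick Lemma, $s\circ f\le s$. We say that $U$ is of \textit{positive hyperbolic step} if $\lim_n s(f^n(w))>0$, and of \textit{zero hyperbolic step} otherwise. This does not depend on $w$. Baker domains of positive step are those called hyperbolic or simply parabolic, and those of zero step are called doubly parabolic.

\begin{theorem}[\textbf{Entire functions, all Baker domains}]\label{thm:entire}
Let $U$ be an invariant Baker domain of a transcendental entire function $f$ and let $w\in U$.
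\begin{enumerate}
\item[\textup{(a)}] If $\sum_{n\ge1}G_U(w,f^n(w))<\infty$, then almost every point of $\partial U$ is escaping.
\item[\textup{(b)}] If $\sum_{n\ge1}G_U(w,f^n(w))=\infty$, then almost every point of $\partial U$ has a dense orbit in $\partial U$, and hence is not escaping.
\end{enumerate}
\end{theorem}

If the Riemann mapping sends $0$ to $w$, then $G_U(w,f^n(w))=-\log|g^n(0)|$, so the condition in (a) is exactly \eqref{eq:ADM}. The new statement is (a). Part (b) is essentially known \cite{DM,BFJK} and is included to complete the dichotomy. The theorem extends to Baker domains of period $k$: apply it to $f^k$, and note that $f^{kn}(\zeta)\to\infty$ implies $f^n(\zeta)\to\infty$ for entire $f$.

\begin{theorem}[\textbf{Meromorphic functions, rates of escape}]\label{thm:mero}
Let $U$ be a simply connected invariant Baker domain of a transcendental entire or meromorphic function $f$. Let $w_0\in U$ and $w_n=f^n(w_0)$.
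\begin{enumerate}
\item[\textup{(a)}] If $U$ is of positive hyperbolic step, then almost every $\zeta\in\partial U$ is escaping. Moreover, for almost every $\zeta$, every $\epsilon>0$ and all large $n$,
$$\frac{|w_n|}{(\log|w_n|)^{2+\epsilon}}\le|f^n(\zeta)|\le|w_n|(\log|w_n|)^{2+\epsilon}.$$
\item[\textup{(b)}] If $s(w_n)\ge c|w_n|^{-\alpha}$ for some $c>0$, some $\alpha\in(0,1/2)$ and all large $n$, then almost every $\zeta\in\partial U$ is escaping.
\end{enumerate}
\end{theorem}

Example \ref{ex:sharp} shows that (b) fails for $\alpha=1/2$. Both theorems rest on the following estimate. Beurling's theorem gives such a bound for a single point of an orbit. We obtain it for the whole tail at once, each point being weighted by its step.

\begin{theorem}[\textbf{All self-maps, tails of orbits}]\label{thm:tail}
Let $U$ be a simply connected domain having $0$ and $\infty$ as boundary points, and let $f:U\to U$ be holomorphic without fixed points. Let $w_n=f^n(w_0)$, where $s(w_0)\le S$. There is a constant $C(S)$, depending only on $S$, such that for $0<\rho\le r/6$,
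\begin{align}
\sum_{|w_n|\ge r}s(w_n)\,\omega(w_n,B(\rho))&\le C(S)\sqrt{\rho/r},\label{eq:tail1}\\
\sum_{|w_n|\le\rho}s(w_n)\,\omega(w_n,\{|\zeta|\ge r\})&\le C(S)\sqrt{\rho/r}.\label{eq:tail2}
\end{align}
\end{theorem}

Section 3 collects the tools. We prove Theorem \ref{thm:tail} in Section 4, Theorem \ref{thm:mero} in Section 5, and Theorem \ref{thm:entire} in Section 6. Examples and remarks follow the proofs.

\section{Auxiliary Information}

\subsection{Hyperbolic Geometry and Green's Function}
Write $\delta_U(w)=\operatorname{dist}(w,\partial U)$. In our normalization, the Distance Lemma \cite[Theorem 5.3.1]{BCDM} reads
\begin{equation}\label{eq:dist}
|w-w'|\le\bigl(e^{2d_U(w,w')}-1\bigr)\min\{\delta_U(w),\delta_U(w')\}.
\end{equation}
We have $G_U=\log\coth(d_U/2)$. If $0\in\partial U$, then $\delta_U(w)\le|w|$, and so
\begin{equation}\label{eq:sep}
|w|\le t,\ |w'|\ge2t\quad\Longrightarrow\quad d_U(w,w')\ge\tfrac12\log2,\quad G_U(w,w')\le c_0,
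\end{equation}
where $c_0=\log\coth(\frac14\log2)$. In the upper half-plane $\H$, with $y=\Im z$ and $y'=\Im z'$,
\begin{equation}\label{eq:greenH}
G_\H(z,z')=\frac12\log\Bigl(1+\frac{4yy'}{|z-z'|^2}\Bigr),\qquad |z-z'|=|z-\overline{z'}|\tanh\frac{d_\H(z,z')}{2}.
\end{equation}
A positive harmonic function $h$ on $U$ satisfies Harnack's inequality $h(w)\le e^{d_U(w,w')}h(w')$. We also use Lindel\"of's Principle: $G_D(w,w')\le G_{D'}(F(w),F(w'))$ for every holomorphic map $F:D\to D'$ between domains with Green's functions.

\subsection{Harmonic Measure}
Suppose that $0$ and $\infty$ are boundary points of $U$. Then $\C\setminus U$ meets every circle centered at $0$. By the Beurling--Nevanlinna Projection Theorem \cite[Chapter III, Theorem 9.2]{GM}, the harmonic measure at $w$ of the circle of radius $t>|w|$, in the part of $U$ inside this circle, is at most
\begin{equation}\label{eq:beurling}
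\frac4\pi\arctan\sqrt{|w|/t}\le\frac4\pi\sqrt{|w|/t}.
\end{equation}

\begin{lemma}\label{lem:riesz}
Let $U$ be as above, $w_n\in U\setminus B(t)$ and $c_n\ge0$. Suppose that $u=\sum_nc_nG_U(\cdot,w_n)\le M$ on $U\cap B(t)$. Then
$$\sum_nc_n\,\omega(w_n,B(\rho))\le3M\sqrt{\rho/t},\qquad0<\rho\le t/3.$$
\end{lemma}

\begin{proof}
We may assume that the sum is finite. Extended by zero outside $U$, the function $u$ is continuous and subharmonic near $B(t)$, with Riesz measure $\mu=\sum_nc_n\omega(w_n,\cdot)$; see \cite[Sections 4.3 and 4.4]{Ransford}. By \eqref{eq:beurling}, $u(w)\le\frac4\pi M\sqrt{|w|/t}$. Since $u(0)=0$, Jensen's formula gives
$$\mu(B(\rho))\le\int_0^{e\rho}\frac{\mu(B(x))}{x}\,dx=\frac1{2\pi}\int_0^{2\pi}u(e\rho\, e^{i\theta})\,d\theta\le\frac{4\sqrt e}{\pi}M\sqrt{\rho/t}.\qedhere$$
\end{proof}

\subsection{Self-maps without Fixed Points}\label{sub:maps}
Let $f:U\to U$ be holomorphic without fixed points. From now on we use $\H$ in place of $\D$. Choose a Riemann mapping $\psi:\H\to U$ so that $g=\psi^{-1}\circ f\circ\psi$ has its Denjoy--Wolff point at $\infty$. Then $g^n\to\infty$ locally uniformly. By Julia's Lemma, $p(z):=g(z)-z$ is either a non-zero real constant or a self-map of $\H$. In both cases
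\begin{equation}\label{eq:p}
\bigl|\log|p(z)|-\log|p(z')|\bigr|\le d_\H(z,z').
\end{equation}
The identity $|z-z'|=2\sqrt{yy'}\sinh(d_\H(z,z')/2)$ and the inequality $\Im g(z)\ge\Im z$ show that
\begin{equation}\label{eq:sp}
s(\psi(z))\le\frac{|p(z)|}{\Im z}\le e^{s(\psi(z))}-1.
\end{equation}
From \eqref{eq:p} and \eqref{eq:sp} we get
\begin{equation}\label{eq:slip}
s(w)\le e^{2d_U(w,w')}\bigl(e^{s(w')}-1\bigr),\qquad w,w'\in U.
\end{equation}

Suppose that the step is zero. By Cowen's theorem \cite[Theorem 3.2]{Cowen}, there are a domain $V\subset U$ with $f(V)\subset V$ and a univalent map $\sigma:V\to\C$ with $\sigma\circ f=\sigma+1$, such that $K+n\subset\sigma(V)$ for every compact $K\subset\C$ and all large $n$. After a translation, $\varphi:=\sigma^{-1}$ is defined near the half-strip $\Sigma=\{\Re\xi\ge0,\ |\Im\xi|\le1\}$, and
\begin{equation}\label{eq:abel}
f(\varphi(\xi))=\varphi(\xi+1),\qquad\xi\in\Sigma.
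\end{equation}
We call $\gamma=\varphi([0,\infty))$ the \textit{invariant curve}. As $\Re\xi\to\infty$ in $\Sigma$, we have $\psi^{-1}(\varphi(\xi))\to\infty$ and $s(\varphi(\xi))\to0$. If $U$ is a Baker domain, then also $\varphi(\xi)\to\infty$.

\subsection{Boundary Orbits}
Let $U$ be a simply connected invariant Baker domain of $f$. Outside a countable subset of $\partial U$, all iterates of $f$ are defined and continuous and take their values in $\partial U$. Let $\chi$ be continuous on $\partial U\cup\{\infty\}$, with harmonic extension $H$. Then $H\circ f^n$ is a bounded harmonic function with boundary values $\chi\circ f^n$ outside a countable set. Hence $f^n$ pushes $\omega(w_0,\cdot)$ forward to $\omega(f^n(w_0),\cdot)$. The Borel--Cantelli Lemma now yields the following standard fact.

\begin{lemma}\label{lem:BC}
If $E_n$ are Borel sets with $\sum_n\omega(f^n(w_0),E_n)<\infty$, then for almost every $\zeta\in\partial U$ we have $f^n(\zeta)\notin E_n$ for all large $n$.
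\end{lemma}

When dealing with a Baker domain we conjugate by a translation so that $0\in\partial U$. This does not affect the statements of Section 2.

\section{Tails of Orbits}

\subsection{The Length of an Orbit}
We first show that length along an orbit is a Carleson measure. For positive step this follows from Cowen's result that the orbits are interpolating sequences \cite{Cowen}. For semigroups it is a consequence of the Hayman--Wu Theorem; cf.\ \cite{BZ}. We need all steps, and a constant that does not depend on the map.

\begin{lemma}\label{lem:length}
Let $g$ be as in Subsection \ref{sub:maps}, and let $z_n=x_n+iy_n=g^n(z_0)$, where $d_\H(z_0,z_1)\le S$. For every box $Q=\{x+iy:|x-x^*|\le L,\ 0<y\le L\}$,
$$\sum_{z_n\in Q}|z_{n+1}-z_n|\le C_1L,$$
where $C_1$ depends only on $S$.
\end{lemma}

\begin{proof}
After an affine conjugation, $x^*=0$ and $L=1$. Put $K=e^S-1$. By \eqref{eq:sp}, $|z_{n+1}-z_n|\le Ky_n$. Let $k$ and $l$ be the first and the last index with $z_n\in Q$. Let $\Gamma$ be the polygonal path with vertices $z_k,\dots,z_l$, and let $\ell$ be its length. Since $|z_{l+1}-z_l|\le K$, it suffices to bound $\ell$. Along $\Gamma$ the height $y$ is non-decreasing and at most $1$, and $|x|\le1+\ell$.

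If $p$ is a real constant, then $\ell\le2$. Otherwise set $\theta=\arg p\in(0,\pi)$ and $\lambda=\log|p/p(i)|$. The side $[z_n,z_{n+1}]$ has direction $\theta(z_n)$ and lies within hyperbolic distance $K$ of $z_n$. If $x_{n+1}>x_n$, then $\theta\le e^K\theta(z_n)\le e^K\tan\theta(z_n)$ on this side, by Harnack's inequality. Therefore
$$\int_{[z_n,z_{n+1}]}\Bigl(\frac\pi2-\theta\Bigr)dx\ge\frac\pi2|x_{n+1}-x_n|-e^K(y_{n+1}-y_n).$$
If $x_{n+1}<x_n$, the same inequality follows by applying Harnack's inequality to $\pi-\theta$. If $x_{n+1}=x_n$, it is trivial. Summing over the sides, we find
\begin{equation}\label{eq:len}
\ell\le1+\frac2\pi e^K+\frac2\pi\int_\Gamma\Bigl(\frac\pi2-\theta\Bigr)dx.
\end{equation}

The function $\lambda+i(\theta-\pi/2)$ is holomorphic, so the form $\kappa=(\theta-\pi/2)\,dx+\lambda\,dy$ is closed. Let $\Gamma'$ be the path from $z_k$ to $z_l$ consisting of a horizontal segment followed by a vertical one. Then
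$$\int_\Gamma\Bigl(\frac\pi2-\theta\Bigr)dx=\int_\Gamma\lambda\,dy-\int_{\Gamma'}\kappa.$$
By \eqref{eq:p}, for $0<y\le1$,
$$|\lambda(x+iy)|\le d_\H(x+iy,i)\le1+2\log(1+|x|)+\log(1/y).$$
Hence $\int_\Gamma|\lambda|\,dy\le2+2\log(2+\ell)$ and $|\int_{\Gamma'}\kappa|\le\pi+2+2\log2$. Thus \eqref{eq:len} gives $\ell\le C+\frac4\pi\log(2+\ell)$, where $C$ depends only on $S$. This bounds $\ell$.
\end{proof}

\subsection{The Potential of the Tail}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Let $z_n=\psi^{-1}(w_n)$ and $y_n=\Im z_n$, and fix $z=x+iy\in\H$. For $j\ge0$, let $Q_j$ be the box of Lemma \ref{lem:length} with $x^*=x$ and $L=2^jy$. We have $|z-\overline{z_n}|\ge y$ for all $n$, and $|z-\overline{z_n}|\ge2^{j-1}y$ if $z_n\notin Q_{j-1}$. By \eqref{eq:sp}, $s(w_n)y_n\le|z_{n+1}-z_n|$. So Lemma \ref{lem:length} gives
\begin{equation}\label{eq:carleson}
\sum_ns(w_n)\frac{yy_n}{|z-\overline{z_n}|^2}\le C_1+\sum_{j\ge1}\frac{C_12^j}{4^{j-1}}=5C_1.
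\end{equation}
Consider the potential of the tail,
$$u(w)=\sum_{|w_n|\ge r}s(w_n)G_U(w,w_n).$$
Let $w=\psi(z)\in B(r/2)$. By \eqref{eq:sep} and \eqref{eq:greenH}, each term satisfies
$$G_U(w,w_n)\le\frac{2yy_n}{|z-z_n|^2}\le2e^{2c_0}\frac{yy_n}{|z-\overline{z_n}|^2}.$$
By \eqref{eq:carleson}, $u\le10e^{2c_0}C_1$ on $U\cap B(r/2)$. Lemma \ref{lem:riesz} with $t=r/2$ gives \eqref{eq:tail1}. Conjugation by $w\mapsto1/w$ preserves the hypotheses, and it turns \eqref{eq:tail1} into \eqref{eq:tail2}.
\end{proof}

\section{Baker Domains of Meromorphic Functions}

\begin{proof}[Proof of Theorem \ref{thm:mero}]
Let $I_j=\{n:2^j\le|w_n|<2^{j+1}\}$. These sets are finite, since $w_n\to\infty$.

(a) Fix $\epsilon>0$ and put $K_j=j^{2+\epsilon}$. For $n\in I_j$ with $j$ large, let
$$E_n=\{|\zeta|\le2^{j+1}/K_j\}\cup\{|\zeta|\ge2^jK_j\}.$$
The steps $s(w_n)$ are bounded below by a positive constant. So \eqref{eq:tail1} and \eqref{eq:tail2} give
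$$\sum_{n\in I_j}\omega(w_n,E_n)=O(K_j^{-1/2})=O(j^{-1-\epsilon/2}).$$
By Lemma \ref{lem:BC}, for almost every $\zeta$, all large $j$ and all $n\in I_j$,
$$\frac{|w_n|}{K_j}\le|f^n(\zeta)|\le|w_n|K_j.$$
Here $j\le2\log|w_n|$. Letting $\epsilon$ run through a sequence tending to $0$, we obtain (a).

(b) Fix $\rho>0$. By \eqref{eq:tail1}, $\sum_{n\in I_j}\omega(w_n,B(\rho))=O(2^{j(\alpha-1/2)})$, and this is summable in $j$. By Lemma \ref{lem:BC}, almost every boundary orbit visits $B(\rho)$ only finitely often. It remains to let $\rho$ run through the positive integers.
\end{proof}

\begin{example}\label{ex:sharp}
The function $f(w)=(\sqrt w+\tanh\sqrt w)^2$ is meromorphic in $\C$. On $U=\C\setminus(-\infty,0]$ it is conjugate, through the square root, to the self-map $z+\tanh z$ of the right half-plane. On the imaginary axis this map acts as $t+\tan t$, whose derivative is at least $2$. So the prepoles of $f$ are dense in $(-\infty,0]$. For $w_0=1$ we have $\sqrt{w_n}=n+O(1)$ and $\sqrt{w_{n+1}}-\sqrt{w_n}\to1$. Hence $U$ is a Baker domain, $s(w_n)\asymp|w_n|^{-1/2}$ and $G_U(w_0,w_n)\asymp1/n$. The proof of Theorem \ref{thm:entire}(b) below applies to meromorphic functions too, and shows that almost every boundary orbit is dense. Thus the exponent $1/2$ in Theorem \ref{thm:mero}(b) is sharp.
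\end{example}

\section{Baker Domains of Entire Functions}

When the step is zero, the weights in Theorem \ref{thm:tail} tend to zero, and we need to bound the unweighted potential of the tail. Its superlevel sets are forward invariant and shrink to the Denjoy--Wolff point. We will show that such sets must also shrink to $\infty$ in the plane.

\subsection{Invariant Sets Shrinking to the Denjoy--Wolff Point}
The plan is as follows. If these sets kept returning to a fixed disk, then the argument principle would make $f$ univalent on one side of the invariant curve. An orbit on that side would then keep most of its step, which is impossible.

\begin{theorem}\label{thm:shrink}
Let $U$ be an invariant Baker domain of zero hyperbolic step of a transcendental entire function $f$, and let $\psi$ and $\gamma$ be as in Subsection \ref{sub:maps}. Let $T_1\supset T_2\supset\cdots$ be open subsets of $U$ such that:
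\begin{enumerate}
\item[\textup{(i)}] $f(T_N)\subset T_N$;
\item[\textup{(ii)}] every component of $T_N$ meets $\gamma$;
\item[\textup{(iii)}] each bounded subset of $\H$ is disjoint from $\psi^{-1}(T_N)$ for large $N$.
\end{enumerate}
Then for every $R>0$ there is an $N$ with $T_N\cap B(R)=\emptyset$.
\end{theorem}

\begin{proof}
Assume that $B(R)$ meets every $T_N$. We may enlarge $R$ so that $\varphi(0)\in B(R)$. Choose $R'>R$ with $f(B(R))\subset B(R')$, and choose $a>0$ such that $\varphi(\xi)\notin B(R')$ whenever $\xi\in\Sigma$ and $\Re\xi\ge a$. Set
$$S^\pm=\varphi\bigl(\{\Re\xi>a,\ 0<\pm\Im\xi<1\}\bigr).$$
By (iii), each compact subset of $U$ is disjoint from $T_N$ for large $N$. We consider only those $N$ for which $T_N$ misses $\varphi([0,a+2])$.

\smallskip
\textit{Step 1: A sequence of Jordan curves.} By (ii), $T_N$ contains a simple polygonal arc $\tau_N$ which joins a point of $\partial B(R)$ to a point $q_N=\varphi(t_N)$ of $\gamma$, and is otherwise disjoint from $B(R)\cup\gamma$. We have $t_N\to\infty$. Near $q_N$, the arc $\tau_N\setminus\{q_N\}$ lies in $S^+$ or in $S^-$. We pass to a subsequence along which this side is the same. The two cases are symmetric, so let it be $S^+$. Let $\Omega$ be the component of $U\setminus(B(R')\cup\gamma)$ containing $S^+$.

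Let $\Lambda_N$ be the Jordan curve formed by $\tau_N$, the part of $\gamma$ between its last point in $B(R)$ and $q_N$, and a chord of $B(R)$. Let $P_N$ be its interior. The part of $\gamma$ beyond $q_N$ is unbounded and misses $\Lambda_N$, so it lies outside $\Lambda_N$. Therefore the points of $S^-$ near $q_N$ lie outside $\Lambda_N$, and $P_N$ adjoins the arc $\varphi((a,t_N))$ from the side of $S^+$.

Any compact subset of $\Omega$ can be joined inside $\Omega$ to the arc $\varphi(\{a+1+iy:0<y\le1/2\})$ by a compact connected set containing it. For large $N$, this set and this arc both miss $\Lambda_N$. We conclude that
\begin{equation}\label{eq:inside}
\text{each compact subset of $\Omega$ lies in $P_N$ for large $N$.}
\end{equation}

\smallskip
\textit{Step 2: Counting preimages.} Fix $w\in\Omega$. We claim that, for large $N$, the point $w$ has at most one preimage in $P_N$, counting multiplicity.

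We have $f(\Lambda_N)\subset B(R')\cup\gamma\cup T_N$, so $w\notin f(\Lambda_N)$ for large $N$. As $f$ is entire, the number of preimages is the absolute value of the winding number of $f(\Lambda_N)$ around $w$. Join $w$ to $\infty$ by a simple arc $\beta\subset\Omega$ which eventually coincides with $t\mapsto\varphi(t+i/2)$. Up to sign, the winding number is the algebraic intersection number of $f(\Lambda_N)$ with $\beta$. Only the path $f(\tau_N)$ can meet $\beta$, and its endpoints are not on $\beta$.

We compute this intersection number in $\H$. The arc $\psi^{-1}(\beta)$ tends to $\infty$. By changing a bounded part of it, we obtain a crosscut of $\H$ from a real point to $\infty$. By (i) and (iii), for large $N$ the path $\psi^{-1}(f(\tau_N))$ misses the parts that were removed or added. The intersection number of a path in $\H$ with a crosscut is $0$ or $\pm1$. The claim follows.

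\smallskip
\textit{Step 3: An inverse branch.} Let $b=\varphi(a+2+i/2)$ and $b'=\varphi(a+1+i/2)$, so that $f(b')=b$. Let $\Omega_1$ be a relatively compact subdomain of $\Omega$ containing $b$. For large $N$ the curve $f(\Lambda_N)$ misses $\Omega_1$, so all points of $\Omega_1$ have the same number of preimages in $P_N$. By Step 2 and \eqref{eq:inside}, this number is $1$ at $b$. Thus $f$ has a holomorphic inverse branch $\Omega_1\to P_N$ sending $b$ to $b'$.

By the identity theorem, these branches define a single holomorphic map $F$ on $\Omega$ with $f\circ F=\mathrm{id}$. It satisfies $F(\varphi(\xi+1))=\varphi(\xi)$ for $\varphi(\xi)\in S^+$. The set $F(\Omega)$ is a connected subset of the Fatou set containing $b'$. It misses $\gamma$ because $f(\gamma)\subset\gamma$. Hence
$$F:\Omega\to U':=U\setminus\gamma.$$
By \eqref{eq:inside} and the uniqueness of the preimage in $P_N$,
\begin{equation}\label{eq:left}
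F(f(v))=v\qquad\text{whenever $v\in\Omega$ and $f(v)\in\Omega$.}
\end{equation}
It follows that
\begin{equation}\label{eq:miss}
f(\Omega)\cap\varphi((a+1,\infty))=\emptyset.
\end{equation}
Indeed, suppose that $v\in\Omega$ and $f(v)=\varphi(t)$ with $t>a+1$. Since $f$ is open, there are points $v'\to v$ with $f(v')=\varphi(t+i\epsilon)$, $\epsilon\downarrow0$. By \eqref{eq:left}, $v'=\varphi(t-1+i\epsilon)$. Hence $v\in\gamma$, a contradiction.

\smallskip
\textit{Step 4: An orbit in $\Omega$ with initial step $1$.} Let $C(1)$ be the constant of Theorem \ref{thm:tail}. Fix $r\ge24R'$ such that $f$ has no fixed point on $\partial B(r)$ and
\begin{equation}\label{eq:r}
6e\,c_0\,C(1)\sqrt{4R'/r}\le1/4.
\end{equation}
If $s(w)\le1$, then $|f(w)-w|\le(e^2-1)\delta_U(w)$ by \eqref{eq:dist}. Therefore the set $\{w\in U:|w|=r,\ s(w)\le1\}$ is a compact subset of $U$. Take $N$ so large that $T_N$ misses this set, $s(q_N)<1$, and $|\varphi(t)|>r$ for $t\ge t_N$. The set
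$$X=T_N\cap\{s\le1\}$$
is forward invariant and misses $\partial B(r)$.

The arc $\tau_N$ crosses $\partial B(r)$, necessarily at a point where $s>1$. Moving along $\tau_N$ from $q_N$, let $v_0$ be the first point with $s(v_0)=1$. Let $A$ be the subarc from $q_N$ to $v_0$, with $q_N$ removed. Each path $f^k(\overline A)$ lies in $X$ and starts at $\varphi(t_N+k)$, so it lies outside $B(r)$.

We claim that $f^k(A)\subset\Omega$ for all $k\ge0$. The path $f^k(A)$ begins in $S^+$, by \eqref{eq:abel}, and it misses $B(R')$. So it suffices to check that it misses $\gamma$. For $k=0$ this holds by construction. If $f^k(A)\subset\Omega$, then $f^{k+1}(A)$ misses $\gamma$ by \eqref{eq:miss}, because $T_N\cap\gamma\subset\varphi((a+2,\infty))$. This proves the claim. Consequently, the points $v_k=f^k(v_0)$ satisfy
$$v_k\in\Omega\cap T_N,\qquad|v_k|>r,\qquad F(v_{k+1})=v_k.$$

\smallskip
\textit{Step 5: This orbit cannot lose its step.} Put $\eta(w)=\omega(w,B(4R'))$. By \eqref{eq:beurling}, $\eta\ge1-2/\pi>1/3$ on $U\cap B(R')$. Fix $k\ge1$. The function $G_{U'}(\cdot,v_{k+1})-G_\Omega(\cdot,v_{k+1})$ is bounded and harmonic in $\Omega$. It tends to $0$ at the boundary points of $\Omega$ lying in $\gamma\cup\partial U\cup\{\infty\}$. The other boundary points lie in $U\cap B(R')$, and there its upper limit is at most $c_0$, by \eqref{eq:sep}. By the maximum principle, this function is at most $3c_0\eta$. Lindel\"of's Principle, applied to $F$, now gives
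\begin{align}\label{eq:rec}
G_{U'}(v_k,v_{k+1})&\le G_\Omega(v_k,v_{k+1})+3c_0\eta(v_k)\notag\\
&\le G_{U'}(v_{k-1},v_k)+3c_0\eta(v_k).
\end{align}

Since the step is zero, there is a first index $m\ge1$ with $s(v_m)<1/2$. For $1\le k\le m$ we have $1/2\le s(v_{k-1})\le1$, so Harnack's inequality gives
$$\eta(v_k)\le e\,\eta(v_{k-1})\le2e\,s(v_{k-1})\eta(v_{k-1}).$$
Apply \eqref{eq:tail1} to the orbit $(v_k)$, with $\rho=4R'$. Together with \eqref{eq:r}, it yields $3c_0\sum_{k=1}^m\eta(v_k)\le1/4$. Summing \eqref{eq:rec} and using $G_{U'}\le G_U$, we obtain
$$G_{U'}(v_m,v_{m+1})\le\log\coth\tfrac12+\tfrac14<1.03.$$
On the other hand, by the choice of $m$ and the maximum principle in $U'$,
$$1.40<\log\coth\tfrac14<G_U(v_m,v_{m+1})\le G_{U'}(v_m,v_{m+1})+\sup_\gamma G_U(v_m,\cdot).$$
Hence $\sup_\gamma G_U(v_m,\cdot)>0.37>\log\coth1$. So there is a $t\ge0$ with $d_U(v_m,\varphi(t))<2$, and then $d_U(v_{m-1},\varphi(t))<3$. By \eqref{eq:slip},
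$$\tfrac12\le s(v_{m-1})\le e^6\bigl(e^{s(\varphi(t))}-1\bigr).$$
As $s(\varphi(t))\to0$ when $t\to\infty$, this bounds $t$ independently of $N$. Therefore the point $v_{m-1}\in T_N$ lies in a compact subset of $U$ that does not depend on $N$. For large $N$ this contradicts (iii).
\end{proof}

\subsection{The Dichotomy}

\begin{proof}[Proof of Theorem \ref{thm:entire}]
(a) If the step is positive, the result is contained in Theorem \ref{thm:mero}(a). Suppose that the step is zero. Let $w_n=\varphi(n)\in\gamma$ and $z_n=\psi^{-1}(w_n)$. The distances $d_U(f^n(w),w_n)$ are bounded. So, by Harnack's inequality and \eqref{eq:greenH}, the hypothesis is equivalent to
\begin{equation}\label{eq:transient}
\sum_n\frac{\Im z_n}{|z_n|^2}<\infty.
\end{equation}
Consider the unweighted potentials of the tails and their superlevel sets,
$$u_N=\sum_{n\ge N}G_U(\cdot,w_n),\qquad T_N=\{u_N>1\}.$$
The sets $T_N$ are open and decreasing. We verify the hypotheses of Theorem \ref{thm:shrink}.

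By Lindel\"of's Principle, $u_N\circ f\ge u_{N+1}\circ f\ge u_N$. This gives (i).

Suppose that a component of $T_N$ contains none of the points $w_n$, $n\ge N$. Every partial sum of $u_N$ is harmonic in this component. Its boundary values are at most $1$ inside $U$, and they vanish on $\partial U\cup\{\infty\}$. So all partial sums are at most $1$ in the component, and so is $u_N$, which is absurd. This gives (ii).

If $|z|\le L$ and $|z_n|\ge2L$, then $G_\H(z,z_n)\le8L\,\Im z_n/|z_n|^2$ by \eqref{eq:greenH}. By \eqref{eq:transient}, $u_N\circ\psi\to0$ uniformly on bounded subsets of $\H$. This gives (iii).

Let $R>0$. By Theorem \ref{thm:shrink}, there is an $N$ such that $u_N\le1$ on $U\cap B(R)$. In particular $w_n\notin B(R)$ for $n\ge N$. Lemma \ref{lem:riesz} gives
$$\sum_{n\ge N}\omega(w_n,B(R/3))\le3.$$
By Lemma \ref{lem:BC}, almost every boundary orbit visits $B(R/3)$ only finitely often. Since $R$ is arbitrary, almost every boundary point escapes.

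(b) We follow \cite{DM,BFJK}. The map $g$ is inner, and the radial boundary functions satisfy $\psi\circ g=f\circ\psi$ almost everywhere. Since \eqref{eq:ADM} fails, the boundary map of $g$ is conservative and ergodic \cite{Aa1,Aa2,DM}. Hence almost every orbit visits any given set of positive measure infinitely often. Every open disk that meets $\partial U$ has positive harmonic measure. Using a countable base of disks, we see that almost every orbit is dense in $\partial U$. As $\partial U$ contains finite points, such an orbit does not escape.
\end{proof}

The next example shows that Theorem \ref{thm:entire}(a) covers domains to which neither Theorem \ref{thm:mero} nor the criteria (i)--(iii) of the Introduction apply.

\begin{example}
With $w=x+iy$, let
$$P=\{x\ge1,\ |y|\le x^{3/4}\},\qquad Q=\{x\le0\}\cup\{x\ge0,\ |y|\ge2x^{3/4}+1\}.$$
Put $f_0(w)=w+1$ on $P$, $f_0=-2$ on $Q$, and $f_0(1/2)=0$. By Arakelian's Theorem \cite{Gaier}, for every $\epsilon>0$ there is an entire function $h$ with $|h-(w-1/2)f_0|\le\epsilon$ on $P\cup Q\cup\{1/2\}$. The entire function $f=(h-h(1/2))/(w-1/2)$ satisfies $|f-f_0|\le2\epsilon/|w-1/2|$ on $P\cup Q$.

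For small $\epsilon$, the set $Q$ lies in an attracting basin, $f$ maps $P$ into its interior, and the orbit of $w_0=2$ satisfies $w_n=n+O(\log n)$. So $P$ lies in a Baker domain $U$ that is disjoint from $Q$. The hyperbolic density of $U$ is comparable to $1/\delta_U$. Hence $s(w_n)\asymp n^{-3/4}$ and $d_U(w_0,w_n)\ge cn^{1/4}$. The step is zero and $\sum_n|w_n|^{-1/2}=\infty$, but $\sum_{n\ge1}G_U(w_0,w_n)<\infty$. Therefore almost every boundary point escapes.
\end{example}

\begin{remark}
Theorem \ref{thm:shrink} does not assume \eqref{eq:ADM}. When the step is zero, $\Im g^n(z)\to\infty$ (see \cite{PC}), so it applies to $T_N=\psi(\{\Im z>N\})$. Thus, in every doubly parabolic Baker domain of an entire function, $\psi(z)\to\infty$ as $\Im z\to\infty$, uniformly in $\Re z$.
\end{remark}

\begin{remark}
Theorem \ref{thm:entire} answers the question of Rippon and Stallard affirmatively for every Baker domain satisfying \eqref{eq:ADM}, and in particular for all hyperbolic and simply parabolic ones. Two questions are not settled here. When \eqref{eq:ADM} fails, the escaping boundary points have harmonic measure zero, and we do not know whether they always exist. We also do not know whether Theorem \ref{thm:entire}(a) holds for meromorphic functions when the step is zero, since poles spoil the count in Step 2.
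\end{remark}

\end{document}
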